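\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title{\bf A Short Proof of the Erd\H{o}s-Ko-Rado Theorem for Bounded Multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix positive integers $k,m,n$ with $k\gs 2$, and consider the multisets of size $k$ on $\{1,\ldots,n\}$ in which no multiplicity exceeds $m$. Liao, Lv, Cao and Lu proved that for $n\gs k+\ceil{k/m}$ no intersecting family of such multisets is larger than a star, and they determined when the stars are the only largest families. We give a short proof of their theorem, including the uniqueness statement. A greedy rule splits the multisets into classes. Each class can be identified with the family of all $b$-subsets of a set with at least $2b$ points, and the classical Erd\H{o}s-Ko-Rado Theorem is applied to one class at a time. No unimodality result or other comparison of coefficients is needed.
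\end{abstract}

\section{Introduction}

\subsection{Notations}

Throughout, $k,m,n$ are positive integers, $[n]:=\{1,\ldots,n\}$ and $q:=\ceil{k/m}$. We write $\binom{[n]_m}{k}$ for the family of multisets on $[n]$ whose multiplicities are at most $m$ and add up to $k$. The \textbf{\emph{support}} $\varphi(A)$ of a multiset $A$ is the set of its distinct elements. A family $\sA\subseteq\binom{[n]_m}{k}$ is \textbf{\emph{intersecting}} if $\varphi(A)\cap\varphi(B)\ne\emptyset$ for all $A,B\in\sA$. For $z\in[n]$, the family
\[
\sF_z:=\left\{A\in\binom{[n]_m}{k}: z\in\varphi(A)\right\}
\]
is the \textbf{\emph{star}} with centre $z$. Stars are intersecting, and they all have the same size. Intervals such as $(x,y]$ and $(x,y)$ are intervals of integers.

\subsection{Background}

For many kinds of objects, the largest intersecting families are known to be the stars. We recall the cases that are relevant here.

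\subsubsection{Sets}

The model for all such results is the following theorem. It is the only outside result used in our proof.

\begin{thm}[Erd\H{o}s, Ko and Rado \cite{EKR61}; see also \cite{HM67}]\label{EKR}
Let $b\gs 1$ and let $X$ be a finite set with $|X|\gs 2b$. An intersecting family of $b$-subsets of $X$ has at most $\binom{|X|-1}{b-1}$ members. If $|X|>2b$, a family attaining this bound consists of all the $b$-subsets containing some point $z\in X$.
\end{thm}

The corresponding problem for $t$-intersecting families, in which any two members share $t$ points, was solved for all parameters by Ahlswede and Khachatrian \cite{AK97}, following work of Frankl \cite{F78} and Wilson \cite{W84}.

\subsubsection{Unbounded multisets}

When $m\gs k$, the bound on the multiplicities is no restriction. This case is due to Meagher and Purdy.

\begin{thm}[Meagher and Purdy \cite{MP11}]\label{MP}
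Let $m\gs k\gs 2$ and $n\gs k+1$. An intersecting family in $\binom{[n]_m}{k}$ has at most $\binom{n+k-2}{k-1}$ members. If $n>k+1$, only the stars attain this bound.
\end{thm}

Their proof adds $k-1$ new points to $[n]$ and matches the multisets bijectively with the $k$-subsets of the enlarged set, in such a way that a multiset $A$ goes to a set whose trace on $[n]$ is $\varphi(A)$. Theorem \ref{EKR} then applies. For $t$-intersecting families of unbounded multisets, see \cite{FGV15,MP16}.

\subsection{Main result}

The subject of this paper is the following common extension of Theorems \ref{EKR} and \ref{MP}.

\begin{thm}[Liao, Lv, Cao and Lu {\cite[Theorem 1.5]{LLCL}}]\label{main}
Let $k\gs 2$ and $n\gs k+\ceil{k/m}$. Every intersecting family $\sA\subseteq\binom{[n]_m}{k}$ satisfies $|\sA|\ls|\sF_1|$. Suppose in addition that
\begin{itemize}
\item[\rm(a)] $n>k+\ceil{k/m}$, or
\item[\rm(b)] $n=k+\ceil{k/m}$, $k>m$ and $m\nmid k$.
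\end{itemize}
Then $|\sA|=|\sF_1|$ if and only if $\sA$ is a star.
\end{thm}

To our knowledge, the proof in \cite{LLCL} is the only one that has appeared. It rests on the number $C_{k,\ell}$ of members of $\binom{[n]_m}{k}$ with a given support of size $\ell$. One induction shows that $C_{k,\ell}$ is unimodal in $\ell$. A second one, based on a triple-sum identity, shows that $C_{k,q+i}\gs C_{k,k-i}$ for $0\ls 2i\ls k-q$. The supports of $\sA$ are then extended to a maximal intersecting family of sets, and complementary layers of this family are compared using Theorem \ref{EKR}.

Our proof needs none of these steps. The same authors point out in \cite{LLCL2} that the bijection of Meagher and Purdy is not available for bounded multisets, because their number is in general not a binomial coefficient. We show that such a bijection does exist on each class of a suitable partition of $\binom{[n]_m}{k}$, and that Theorem \ref{EKR} applies to every class when $n\gs k+q$. The bound follows by summing over the classes, and uniqueness follows by looking at a single class.

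\begin{rem}
The device of padding a support with new points, and its use in the equality case, come from \cite{MP11}. The greedy rule below is the Next Fit rule of bin packing \cite{J74}, applied to the list of multiplicities. Partitions into Boolean intervals, as in Lemma \ref{partition}, are a standard tool for shellable complexes \cite{BW96}. The complements of our admissible sets form the complex associated with the path ideal of a path, which has been studied in commutative algebra \cite{HV10}. What we add is the inequality in Lemma \ref{partition}(ii) and the resulting class-by-class reduction to Theorem \ref{EKR}.
\end{rem}

Section \ref{pre} constructs the partition, and Section \ref{proof} deduces Theorem \ref{main} from it.

\section{Preliminaries}\label{pre}

Call a set $T\subseteq[k]$ \textbf{\emph{admissible}} if $k\in T$ and consecutive elements of $T\cup\{0\}$ differ by at most $m$. Such a set has at least $q$ elements.

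Given an admissible set $T$, walk from $0$ to $k$ through points of $T$, always taking the longest possible step of length at most $m$. That is, put $r_0:=0$ and, as long as $r_{i-1}<k$, put
\[
r_i:=\max\{t\in T: t\ls r_{i-1}+m\}.
\]
Admissibility gives $r_i>r_{i-1}$, so the walk ends at some $r_a=k$. We call $\{r_1,\ldots,r_a\}$ the \textbf{\emph{skeleton}} of $T$. It is an admissible subset of $T$.

\begin{lem}\label{partition}
Let $R=\{r_1<\cdots<r_a\}$ be the skeleton of some admissible set, and put $d:=(a-1)m-r_{a-1}$, where $r_0=0$.
\begin{itemize}
\item[\rm(i)] There is a set $E\subseteq[k]\setminus R$ of size $k-a-d$ such that the admissible sets with skeleton $R$ are exactly the sets $T$ with $R\subseteq T\subseteq R\cup E$.
\item[\rm(ii)] We have $d\gs 0$ and $a\ls q+d$.
\end{itemize}
\end{lem}

\begin{proof}
For $1\ls i\ls a-1$, let $I_i:=(r_i,\,r_{i-1}+m]$ be the unused part of the $i$th step. Since $r_i$ was chosen as large as possible, $r_{i+1}>r_{i-1}+m$, and so $I_i\subseteq(r_i,r_{i+1})$. Thus the $I_i$ are pairwise disjoint subsets of $[k]\setminus R$, of total size
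\[
\sum_{i=1}^{a-1}(r_{i-1}+m-r_i)=(a-1)m-r_{a-1}=d.
\]
In particular $d\gs 0$. Let $E$ be the rest of $[k]\setminus R$, so that $|E|=k-a-d$.

Every set $T$ with $R\subseteq T\subseteq[k]$ is admissible. For $i<a$, the walk in $T$ steps from $r_{i-1}$ to $r_i$ if and only if $T\cap I_i=\emptyset$, and from $r_{a-1}$ it always steps to $r_a=k$. Hence $T$ has skeleton $R$ if and only if it avoids every $I_i$. This proves (i). Finally,
\[
qm\gs k>r_{a-1}=(a-1)m-d\gs(a-1-d)m,
\]
so $q>a-1-d$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $A\in\binom{[n]_m}{k}$ have support $\{x_1<\cdots<x_\ell\}$, and let $\mu_j$ be the multiplicity of $x_j$. Put
\[
T(A):=\{\mu_1,\ \mu_1+\mu_2,\ \ldots,\ \mu_1+\cdots+\mu_\ell\}.
\]
The multiplicities are the gaps of $T(A)\cup\{0\}$. Hence $A\mapsto(\varphi(A),T(A))$ is a bijection from $\binom{[n]_m}{k}$ onto the pairs $(S,T)$ with $S\subseteq[n]$, $T$ admissible and $|S|=|T|$.

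For a skeleton $R$, let $\sM_R$ be the class of all $A$ for which $T(A)$ has skeleton $R$. These classes partition $\binom{[n]_m}{k}$. Take $a$, $d$ and $E$ from Lemma \ref{partition}, and put
\[
X:=[n]\cup(-E),\qquad b:=a+|E|,
\]
where $-E:=\{-e:e\in E\}$ is just a copy of $E$ disjoint from $[n]$. By Lemma \ref{partition},
\begin{equation}\label{room}
|X|-2b=n-2a-|E|=n-k-a+d\gs n-k-q.
\end{equation}

\begin{lem}\label{bijection}
There is a bijection $\psi:\sM_R\to\binom{X}{b}$ such that $\psi(A)\cap[n]=\varphi(A)$ for every $A\in\sM_R$.
\end{lem}

\begin{proof}
Put $\psi(A):=\varphi(A)\cup\{-e: e\in E\setminus T(A)\}$. Since $R\subseteq T(A)\subseteq R\cup E$, this set has size $|T(A)|+|E\setminus T(A)|=a+|E|=b$. Conversely, a preimage of $Y\in\binom{X}{b}$ must correspond to the pair
\[
S=Y\cap[n],\qquad T=R\cup\{e\in E:-e\notin Y\}.
\]
Here $T$ is admissible with skeleton $R$ by Lemma \ref{partition}(i), and $|T|=b-|Y\setminus[n]|=|S|$. So $Y$ has exactly one preimage.
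\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix a skeleton $R$. By Lemma \ref{bijection}, $\psi(\sA\cap\sM_R)$ is an intersecting family of $b$-subsets of $X$, and $\psi(\sF_1\cap\sM_R)$ is the family of all $b$-subsets of $X$ containing $1$. By \eqref{room} we have $|X|\gs 2b$, so Theorem \ref{EKR} gives
\begin{equation}\label{class}
|\sA\cap\sM_R|\ls\binom{|X|-1}{b-1}=|\sF_1\cap\sM_R|.
\end{equation}
Summing over $R$, we obtain $|\sA|\ls|\sF_1|$. Every star attains this bound.

Now suppose that $|\sA|=|\sF_1|$ and that (a) or (b) holds. Then \eqref{class} is an equality for every skeleton. Take
\[
R=\{k-(q-1)m,\ \ldots,\ k-m,\ k\}.
\]
This set is admissible and has only $q$ elements, so it is its own skeleton. Thus $a=q$, and \eqref{room} gives $|X|-2b=n-k-q+d$. This is positive in case (a). It is also positive in case (b), where $q\gs 2$ and $d=(q-1)m-(k-m)=qm-k>0$. By Theorem \ref{EKR}, there is a point $z\in X$ such that $\psi(\sA\cap\sM_R)$ consists of all the $b$-subsets of $X$ containing $z$.

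Suppose that $z\notin\varphi(B)$ for some $B\in\sA$. Since $n-|\varphi(B)|\gs n-k\gs q$, we can choose a $q$-set $Q\subseteq[n]\setminus\varphi(B)$, and we can put $z$ in $Q$ if $z\in[n]$. Then $Q\cup(-E)$ is a $b$-subset of $X$ containing $z$, so it equals $\psi(A)$ for some $A\in\sA$. But $\varphi(A)=Q$ is disjoint from $\varphi(B)$, a contradiction. Hence $z$ lies in the support of every member of $\sA$. So $z\in[n]$ and $\sA\subseteq\sF_z$, and comparing sizes gives $\sA=\sF_z$.
\end{proof}

The proof is now complete. The two remarks below only illustrate it.

\begin{rem}
For $m=1$ there is a single class and $\psi$ is the identity. For $m\gs k$ there is again a single class, with $R=\{k\}$ and $E=[k-1]$, and we recover the proof of Theorem \ref{MP} in \cite{MP11}. For $k=5$ and $m=3$, the pairs $(R,E)$ are
\[
(\{3,5\},\{1,2,4\}),\qquad(\{2,5\},\{1,4\}),\qquad(\{1,4,5\},\emptyset),
\]
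and the classes have sizes $\binom{n+3}{5}$, $\binom{n+2}{4}$ and $\binom{n}{3}$. Theorem \ref{EKR} applies to all three when $n\gs 7=k+q$, and the second class gives uniqueness.
\end{rem}

\begin{rem}
The coefficient inequalities \cite[Proposition 2.6 and Corollary 2.8]{LLCL}, the second of which is used again in \cite{LLCL2}, also follow from Lemma \ref{partition}. Indeed, $C_{k,\ell}$ counts the admissible sets of size $\ell$, so
\[
C_{k,\ell}=\sum_R\binom{b-a}{\ell-a},
\]
where $R$ runs over the skeletons and $a,b$ depend on $R$. Each term is a non-increasing function of the distance from $\ell$ to $(a+b)/2$, and $a+b=a+k-d\ls k+q$. Therefore $C_{k,\ell}\gs C_{k,\ell'}$ whenever $\ell\ls\ell'$ and $\ell+\ell'\gs k+q$.
\end{rem}

\end{document}
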